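\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\arccosh}{arccosh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}{Assertion}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\vh}[1]{\left\langle #1\right\rangle}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\begin{document}

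\title[The embedded Calabi-Yau problem with a perturbed metric]{The embedded Calabi-Yau problem in $\rr^3$,\\ with a compactly supported perturbation\\ of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53A10; Secondary: 53C42}
\keywords{Minimal surface, Calabi-Yau problem, Killing graph, Jenkins-Serrin problem, minimal lamination}

\begin{abstract}
We consider complete embedded minimal surfaces of finite topology in $\rr^3$, for a metric which is Euclidean outside the unit ball. For the Euclidean metric these surfaces are proper, by a theorem of Colding and Minicozzi. We prove that they remain proper when the perturbation is small in $C^2$, and that properness fails for some perturbations which are bounded in $C^2$ and arbitrarily small in $C^{1,\alpha}$. The non-proper example is a stable plane. It comes from a Jenkins-Serrin problem for a rotational Killing field on an unbounded strip.
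\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In \cite{CM08}, Colding and Minicozzi proved that a complete embedded minimal surface of finite topology in $\rr^3$ is proper. This solved the embedded Calabi-Yau problem for such surfaces. Meeks and Rosenberg \cite{MR06} obtained the same conclusion for surfaces of positive injectivity radius. Some hypothesis on the surface is needed, since complete bounded embedded minimal surfaces have recently been constructed \cite{Tori26}. For hypersurfaces of higher dimension, see \cite{AM26,AMT26}.

The problem has since been studied in other ambient spaces. Non-proper complete embedded minimal planes were found in $\hh^3$ by Coskunuzer \cite{Cos11} and in $\hh^2\times\rr$ by Rodr\'{\i}guez and Tinaglia \cite{RT15}. Coskunuzer, Meeks and Tinaglia \cite{CMT17,CMT18} constructed planes of constant mean curvature in these two spaces which spiral between two stable annuli. There is also an example for a metric on the three-sphere (see \cite{CDL05} and \cite[Remark 1.3]{MP17}). In the positive direction, Daniel, Meeks and Rosenberg \cite{DMR10} and Meeks and P\'erez \cite{MP17} proved properness results in homogeneous spaces.

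All these counterexamples live in spaces that are far from $\rr^3$: they are closed, or they have exponential volume growth. The positive results just quoted use the symmetries of the ambient space. This leaves open whether the theorem of Colding and Minicozzi survives the simplest change of geometry, a small perturbation of the Euclidean metric $g_0$ inside a ball. We answer this question and determine the norm in which the perturbation has to be small. Let $B$ be the open unit ball of $\rr^3$. The following is our main result (Theorem \ref{main}).

\bigskip

\noindent\textbf{Theorem.}\textit{\quad There are constants $\varepsilon_0,\Lambda>0$ with the following properties.
\begin{itemize}
\item[(i)] Let $g$ be a smooth metric on $\rr^3$ with $g=g_0$ outside $B$ and $\|g-g_0\|_{C^2}\le\varepsilon_0$. Then every complete embedded minimal surface of finite topology in $(\rr^3,g)$ is proper.
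\item[(ii)] For all $\alpha\in(0,1)$ and $\varepsilon>0$ there is a smooth conformally flat metric $g$ with $g=g_0$ outside $B$,
\[\|g-g_0\|_{C^{1,\alpha}}\le\varepsilon,\qquad \|g-g_0\|_{C^2}\le\Lambda,\]
such that $(\rr^3,g)$ contains no closed minimal surface, but contains a complete embedded stable minimal plane which has bounded second fundamental form and is not proper.
\end{itemize}}

\bigskip

By scaling, properness also fails for compactly supported perturbations that are arbitrarily small in any $C^k$ norm, if the size of the support is not prescribed (Corollary \ref{cor-Ck}). The plane in (ii) has positive injectivity radius, so the theorem of \cite{MR06} fails for these metrics too.

The plane in (ii) is a graph with respect to the Killing field of rotations about an axis, and it spirals between two annuli close to a catenoid. This picture is the one of \cite{CMT17}; graphs of this kind were also studied by Hoffman and White \cite{HW17}. We construct the graph by prescribing infinite boundary values, in the manner of Jenkins and Serrin \cite{JS66}. When the Killing field does not have unit length, the flux across a curve is compared with the area of the cylinder over that curve. This was done by Nguyen \cite{Ngu14} in $\mathrm{Sol}_3$, and by Del Prete, Manzano and Nelli \cite{DMN23} for bounded domains in general.

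Our domain is an unbounded strip, and its ends lie in the Euclidean region. There the two annuli are catenoidal ends at a constant vertical distance, and the region between them is foliated by minimal surfaces. Solutions on bounded pieces of the strip could therefore degenerate to one of these leaves. Two observations prevent this. First, the perturbation can be chosen so that a single function calibrates both sides of the strip and no curve between them. Second, changing leaves between the radii $R_1$ and $R_2$ costs only $O(1/\log(R_2/R_1))$, and this forces the flux function of any limit to agree with the calibration at infinity. The underlying logarithmic behaviour is that of the multivalued function $\arctan(\theta/\log r)$ considered in \cite{CM02}.

The proof of (i) follows the scheme of Meeks and Rosenberg \cite{MR05,MR06}: we identify the limit leaves, and then apply the one-sided curvature estimate near them. It does not use any symmetry of $g$.

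Section \ref{sec2} fixes the notation and gives the equation of rotational Killing graphs. Section \ref{sec3} contains the compactness theorem, the flux formula and the existence theorem on bounded domains. The metrics of (ii) are defined in Section \ref{sec4}, and the Jenkins-Serrin problem on the strip is solved in Section \ref{sec5}. Section \ref{sec6} describes the stable surfaces of $C^2$-small perturbations and proves the main theorem.

\tableofcontents

\section{Preliminaries}\label{sec2}

All surfaces are connected. \emph{Embedded} means injectively immersed, and \emph{proper} means that the preimage of every compact set of $\rr^3$ is compact. We write $B(x,s)$ for Euclidean balls, $\Bcal_s(x)$ for intrinsic balls of a surface, and $A$ for its second fundamental form. A point of $\rr^3$ is written $x=(x',x_3)$, and $|x|$ is its Euclidean norm.

\subsection{Metrics which are Euclidean outside a ball}

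\begin{lemma}\label{convex}
There is $\varepsilon_1>0$ such that the following holds whenever $g=g_0$ outside $B$ and $\|g-g_0\|_{C^1}\le\varepsilon_1$.
\begin{itemize}
\item[\rm(i)] $\frac12g_0\le g\le2g_0$, and $\Hess_g|x-a|^2\ge g$ for $|a|\le10$. In particular, $(\rr^3,g)$ contains no closed minimal surface.
\item[\rm(ii)] A compact minimal surface $\Sigma$ with piecewise smooth boundary satisfies
\[2\Area(\Sigma)\le3\max_{\partial\Sigma}|x|\cdot\Length(\partial\Sigma).\]
\item[\rm(iii)] Such a surface lies in the Euclidean convex hull of $\partial\Sigma\cup\overline B$.
\end{itemize}
\end{lemma}

\begin{proof}
The Christoffel symbols of $g$ vanish outside $B$ and are $O(\varepsilon_1)$ in $B$. This gives the estimates in (i). Hence $\Delta_\Sigma|x|^2\ge2$ on every minimal surface, which excludes closed ones. Since $|\nabla|x|^2|_g\le3|x|$, the divergence theorem gives (ii).

If (iii) fails, some linear function has a maximum on $\Sigma$ larger than its maximum on $\partial\Sigma\cup\overline B$. It is harmonic on $\Sigma$ near each point where this maximum is attained. The set of these points is then open, closed and disjoint from $\partial\Sigma$, which is impossible.
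\end{proof}

\subsection{Rotationally symmetric metrics and weighted geodesics}

Let $(r,\theta,z)$ be cylindrical coordinates and let $\Pi=\{(r,z):r>0\}$. We denote by $D$, $\Div$ and $\vh{\cdot,\cdot}$ the Euclidean gradient, divergence and scalar product of $\Pi$, and by $J$ the rotation by $\pi/2$. For $\varphi\in C^\infty_c(\Pi)$, consider the smooth metric
\begin{equation}\label{metric}
g=e^{2\varphi(r,z)}\left(dr^2+dz^2+r^2d\theta^2\right)
\end{equation}
on $\rr^3$. We lift it to the universal cover $\Pi\times\rr$ of the complement of the axis, where $\theta$ is a real coordinate. The field $\partial_\theta$ is Killing. Put
\[\rho=re^{2\varphi},\qquad \ell(\sigma)=\int_\sigma\rho\,ds,\]
where $ds$ is the Euclidean length element of a curve $\sigma\subset\Pi$. Then $\ell(\sigma)$ is the area of $\sigma\times[0,1]$. The cylinder $\sigma\times\rr$ is minimal exactly when $\sigma$ is a geodesic of the metric $\rho^2(dr^2+dz^2)$. We call such a curve a \emph{$\rho$-geodesic}, and we define \emph{$\rho$-convex} arcs by means of the same metric.

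\subsection{The minimal surface equation}

For a function $u$ on a domain $\Omega\subset\Pi$, let $\Gr(u)=\{\theta=u(r,z)\}\subset\Pi\times\rr$ and $W=\sqrt{1+r^2|Du|^2}$. The area element of $\Gr(u)$ is $e^{2\varphi}W\,dr\,dz$. Thus $\Gr(u)$ is minimal if and only if
\begin{equation}\label{MSE}
\Div(\rho X_u)=0,\qquad X_u=\frac{rDu}{W}.
\end{equation}
We then call $u$ a \emph{minimal solution}. The vector $-X_u$ is the $(r,z)$-component of the Euclidean unit normal of $\Gr(u)$ pointing towards increasing $\theta$. If $N$ is the corresponding unit normal for $g$, then
\[\nu=g(N,\partial_\theta)=\frac{re^{\varphi}}{W}\]
is a positive Jacobi function. Hence $\Gr(u)$ is stable.

When $\Omega$ is simply connected, equation \eqref{MSE} provides a function $\psi_u$, unique up to a constant, with
\begin{equation}\label{psi}
D\psi_u=\rho\,JX_u.
\end{equation}
We call it the \emph{flux function} of $u$. Since $|X_u|<1$, it extends continuously to a piecewise smooth boundary, and
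\begin{equation}\label{lip}
|\psi_u(q)-\psi_u(p)|\le\ell(\sigma)\qquad\text{for every path $\sigma\subset\overline\Omega$ from $p$ to $q$.}
\end{equation}

\section{Compactness theorem, Flux formula and Existence theorem}\label{sec3}

\subsection{Compactness theorem}

For a point $x$ of a surface $\Sigma$, let $d_\Sigma(x)$ be the infimum of the lengths of the divergent paths of $\Sigma$ starting at $x$. It is infinite when $\Sigma$ is complete.

\begin{theorem}[Curvature estimate \cite{Sch83a,RST10}]\label{curv}
There is a universal constant $C$ such that every two-sided stable minimal surface $\Sigma$, immersed in a complete three-manifold with sectional curvatures in $[-k^2,k^2]$, satisfies
\[|A|(x)\le C\max\{d_\Sigma(x)^{-1},k\}.\]
\end{theorem}

In the rest of this section, $g$ is of the form \eqref{metric}, and all domains lie in $\{r\ge1/2\}$.

\begin{theorem}[Compactness theorem]\label{compact}
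Let $u_n$ be minimal solutions on domains contained in a closed set $S\subset\{r\ge1/2\}$. Let $x_n\in\Gr(u_n)$ converge to $x\in\Pi\times\rr$, and suppose that $d_{\Gr(u_n)}(x_n)\to d\in(0,\infty]$. Then a subsequence of the pointed surfaces $(\Gr(u_n),x_n)$ converges smoothly, on intrinsic balls of radius less than $d$, to a minimal immersion $\Sigma_\infty\to S\times\rr$ passing through $x$. It is complete if $d=\infty$. Either $\nu>0$ on $\Sigma_\infty$, or $\nu\equiv0$.
\end{theorem}

\begin{proof}
Theorem \ref{curv}, applied to the images of the graphs in $(\rr^3,g)$, bounds their second fundamental forms on these balls. The usual compactness theorem for immersions with bounded curvature gives $\Sigma_\infty$. On the limit, $\nu$ is a nonnegative Jacobi function, so the last statement follows from the strong maximum principle.
\end{proof}

\subsection{Flux formula}

Let $\gamma\subset\partial\Omega$ be an open $\rho$-geodesic arc with $\Omega$ lying locally on one side of it. We say that $\Gr(u)$ is \emph{complete over $\gamma$} if no path of finite length in $\Gr(u)$ has a projection converging to a point of $\gamma$. This holds if $u\to+\infty$ or $u\to-\infty$ on $\gamma$. The next statement is a form of the classical flux lemma (compare \cite{JS66,Ngu14,DMN23}).

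\begin{proposition}\label{flux}
Let $u$ be a minimal solution on a simply connected domain $\Omega$, and suppose that $\Gr(u)$ is complete over $\gamma$. Let $\eta$ be the outer Euclidean unit normal along $\gamma$, and orient $\gamma$ by $J\eta$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $u\to+\infty$ on $\gamma$, and $d\psi_u=\rho\,ds$ along $\gamma$;
\item[\rm(ii)] $u\to-\infty$ on $\gamma$, and $d\psi_u=-\rho\,ds$ along $\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p_n\in\Omega$ tend to $q\in\gamma$. The distances $d_{\Gr(u)}(p_n,u(p_n))$ are bounded below by a positive constant. Apply Theorem \ref{compact} to $u-u(p_n)$ at the points $(p_n,0)$. The limit lies in $\overline\Omega\times\rr$ and touches the minimal surface $\gamma\times\rr$. By the maximum principle it lies in $\gamma\times\rr$ near the point of contact. So every limit value of $X_u$ at $q$ is $\pm\eta(q)$. By connectedness, $X_u$ extends continuously to $\gamma$, with value $\eta$ everywhere or $-\eta$ everywhere.

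Suppose that this value is $\eta$; the other case is symmetric. Integrating \eqref{psi} along curves parallel to $\gamma$, we get $d\psi_u=\rho\,ds$ in the limit. Moreover, $u$ increases along short normal segments ending on $\gamma$. The graph over each such segment has infinite length, so $u$ tends to $+\infty$ along it. By Dini's theorem, the convergence is uniform on compact subarcs.
\end{proof}

\subsection{Existence theorem}

Let $Q$ be a simply connected domain with compact closure in $\Pi$, bounded by four consecutive arcs $\gamma_+,C_1,\gamma_-,C_2$. Assume that $\gamma_\pm$ are $\rho$-geodesics, that $C_1$ and $C_2$ are $\rho$-convex towards $Q$, and that $\overline Q$ contains no closed $\rho$-geodesic. An \emph{inscribed polygon} $\Pcal$ is the boundary of a subdomain of $Q$ which consists of $\rho$-geodesic arcs whose endpoints are vertices of $Q$. We write $a_\pm(\Pcal)=\ell(\gamma_\pm)$ if $\gamma_\pm$ is a side of $\Pcal$, and $a_\pm(\Pcal)=0$ otherwise.

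We need the following special case of the main theorem of \cite{DMN23}. In the notation of that paper, our metric $\rho^2(dr^2+dz^2)$ is the $\mu$-metric of the Killing submersion $\Pi\times\rr\to\Pi$.

\begin{theorem}[Del Prete, Manzano and Nelli]\label{DMN}
Suppose that $2a_+(\Pcal)<\ell(\Pcal)$ and $2a_-(\Pcal)<\ell(\Pcal)$ for every inscribed polygon $\Pcal$. Then there is a minimal solution on $Q$ with boundary values $+\infty$ on $\gamma_+$, $-\infty$ on $\gamma_-$ and $0$ on $C_1\cup C_2$, away from the vertices.
\end{theorem}

\section{A calibrated strip around the catenary}\label{sec4}

\subsection{An approximate calibration}

Let $\Gamma=\{r=\cosh z\}\subset\Pi$ be the profile of the catenoid, and put $d=r-\cosh z$. Define
\[f_0=\int_0^z\cosh^2s\,ds+d\sinh z,\qquad f_\pm=z\pm\int_1^r\sqrt{s^2-1}\,ds\quad(r>1).\]
We have
\begin{align}
Df_0&=(\sinh z,\,1+d\cosh z),& |Df_0|^2&=r^2+d^2\sinh^2z,\label{f0}\\
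Df_\pm&=\bigl(\pm\sqrt{r^2-1},\,1\bigr),& |Df_\pm|^2&=r^2.\label{fpm}
\end{align}
The functions $f_0$ and $f_\pm$ have the same values and the same gradient along $\Gamma\cap\{\pm z>0\}$.

Choose a smooth function $\chi(z)$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For a small $d_0\in(0,1/4)$, let
\[U=\{|z|<4,\ |d|<d_0\}\cup\{|z|>2,\ r>1\},\]
and define a smooth function $f$ on $U$ by
\[f=\chi f_0+(1-\chi)f_\pm\qquad\text{on }U\cap\{\pm z\ge0\}.\]
Near $\Gamma$ we can write $f=f_0+ad^2$ with $a$ smooth. Since $\vh{Df_0,Dd}=-d\sinh z\cosh z$, it follows from \eqref{f0} that $|Df|^2-r^2$ is the product of $d^2$ and a smooth function. If $d_0$ is small, then $\partial_zf>0$ on $U$, and
\begin{equation}\label{w}
w:=\log\frac{|Df|}{r}\quad\text{vanishes to second order on $\Gamma$, and $w=0$ for $|z|\ge2$.}
\end{equation}

Let $\gamma_t$ be the integral curve of $Df$ through $(1+t,0)$. Then $\gamma_0=\Gamma$. By smooth dependence on the initial point, there is $t_0>0$ such that the curves $\gamma_t$, $|t|\le t_0$, are graphs over $|z|\le3$ which foliate a region of $\{|d|<d_0\}$. By \eqref{fpm}, they continue for $\pm z\ge2$ as
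\[r=\cosh(z-c_\pm(t)),\]
where $c_\pm$ is strictly monotone and, after decreasing $t_0$, $|c_\pm|<1$. So $(t,z)$ are coordinates on the closed strip $\bigcup_{|t|\le t_0}\gamma_t$.

\subsection{The metric}

Fix $\zeta\in C_c^\infty(-3,3)$ with $\zeta=1$ on $[-2,2]$. Fix also a smooth function $\beta$ on $\rr$ which is positive on $(-1,1)$ and zero elsewhere. For $0<\delta<t_0/3$, define
\begin{equation}\label{phi}
2\varphi=\zeta(t/\delta)\,w+b,\qquad b=\delta^2\beta(t/\delta)\beta(z),
\end{equation}
on the strip $|t|\le t_0$, and put $\varphi=0$ elsewhere. From now on, until the end of Section \ref{sec5}, $g$ is the metric \eqref{metric} for this $\varphi$, and
\[\Omega=\bigcup_{|t|<\delta}\gamma_t,\qquad \gamma_+=\gamma_\delta,\qquad\gamma_-=\gamma_{-\delta}.\]
We orient the curves $\gamma_t$ by increasing $z$.

\begin{proposition}\label{strip}
If $\delta$ is small enough, the following properties hold.
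\begin{itemize}
\item[\rm(i)] As a function on $\rr^3$, $\varphi$ is smooth and supported in $B(0,5)$. Moreover $|D^j\varphi|\le C\delta^{2-j}$ for $j=0,1,2$, with $C$ independent of $\delta$.
\item[\rm(ii)] There is no closed minimal surface in $(\rr^3,g)$, and no closed $\rho$-geodesic.
\item[\rm(iii)] Every path $\sigma\subset\overline\Omega$ from $p$ to $q$ satisfies $f(q)-f(p)\le\ell(\sigma)$. Equality holds if and only if $\sigma$ runs in the positive direction along one of the curves $\gamma_t$, and $b=0$ on $\sigma$.
\item[\rm(iv)] The curves $\gamma_\pm$ are $\rho$-geodesics, along which $df=\rho\,ds$. Each $\gamma_t$ with $|t|<\delta$ contains a point where $b>0$.
\end{itemize}
\end{proposition}

\begin{proof}
The support of $\varphi$ lies in $\{|t|\le3\delta,\ |z|\le2\}$. There $3/4<r<\cosh2+1/4$, so this set generates a compact subset of $B(0,5)$ disjoint from the axis. By \eqref{w}, $w$ is the product of $t^2$ and a smooth function. The bounds in (i) follow from \eqref{phi}.

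After the homothety $x\mapsto x/5$, Lemma \ref{convex} applies for small $\delta$. A closed $\rho$-geodesic would generate an immersed minimal torus, so we obtain (ii).

On $\{|t|\le2\delta\}$ we have
\[\rho=|Df|\,e^{b}\ge|Df|.\]
Thus $df(\sigma')\le\rho|\sigma'|$, with equality at a point where $\sigma'\ne0$ exactly when $b=0$ and $\sigma'$ is a positive multiple of $Df$. This gives (iii), even for paths in $\{|t|\le2\delta\}$. Since $b=0$ on $\gamma_\pm$, these two curves locally minimize $\ell$. Finally, $b>0$ at the point of $\gamma_t$ with $z=0$ if $|t|<\delta$.
\end{proof}

\subsection{The ends of the strip}

The set $\overline\Omega\cap\{r\ge5\}$ has two components,
\[\{z=\pm\arccosh r+c:\ r\ge5,\ c\in I_\pm\},\qquad I_\pm=c_\pm([-\delta,\delta]).\]
On them $\rho=r$ and $f=f_\pm$. The next lemma says that a function satisfying \eqref{lip} is determined at infinity by its values on one side of the strip.

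\begin{lemma}\label{ends}
Let $\psi:\overline\Omega\to\rr$ satisfy \eqref{lip}, and suppose that $\psi=f$ on $\gamma_+$. Then
\[|\psi-f|\le\frac{4}{\log r}\qquad\text{on }\overline\Omega\cap\{r\ge25\}.\]
\end{lemma}

\begin{proof}
We treat the upper end. The lower one is reduced to it by changing the signs of $z$, $f$ and $\psi$.

Let $5\le R_1<R_2$, and let $\sigma$ be a path $z=\arccosh r+c(r)$, $R_1\le r\le R_2$, with $c(r)\in I_+$. If $p$ and $q$ are its initial and final points, then
\[\ell(\sigma)-\bigl(f(q)-f(p)\bigr)=\int_{R_1}^{R_2}h_r\bigl(z'(r)\bigr)\,dr,\]
where
\[h_r(y)=r\sqrt{1+y^2}-y-\sqrt{r^2-1}.\]
Both $h_r$ and $h_r'$ vanish at $y=(r^2-1)^{-1/2}$, which is the derivative of $\arccosh r$. Also $0<h_r''\le r$. So the integral is at most $\frac12\int_{R_1}^{R_2}rc'(r)^2dr$.

The interval $I_+$ has length at most $2$. Taking $c$ affine in $\log r$, we can therefore join any point $p\in\overline\Omega$ with $r=R_1$ to any point $q\in\overline\Omega$ with $r=R_2$, in this end, by a path $\sigma\subset\overline\Omega$ such that
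\begin{equation}\label{cost}
\ell(\sigma)\le f(q)-f(p)+\frac{2}{\log(R_2/R_1)}.
\end{equation}

Now let $q$ be a point of the end with $r=R\ge25$. Let $p_1$ and $p_2$ be the points of $\gamma_+$ in this end with $r=\sqrt R$ and $r=R^2$. By \eqref{lip} and \eqref{cost},
\begin{align*}
\psi(q)&\le\psi(p_1)+f(q)-f(p_1)+\frac4{\log R}=f(q)+\frac4{\log R},\\
\psi(q)&\ge\psi(p_2)-\bigl(f(p_2)-f(q)\bigr)-\frac2{\log R}=f(q)-\frac2{\log R}.\qedhere
\end{align*}
\end{proof}

\section{The Jenkins-Serrin problem on the strip}\label{sec5}

\begin{theorem}\label{JS}
For small $\delta$, there is a minimal solution $u$ on $\Omega$ whose graph is complete, and which takes the values $+\infty$ on $\gamma_+$ and $-\infty$ on $\gamma_-$.
\end{theorem}

\begin{proof}
For $n\ge5$, let $\Omega_n=\Omega\cap\{r<n\}$. This domain is simply connected. It is bounded by an arc of $\gamma_+$, an arc of $\gamma_-$ and two segments of the line $r=n$. These segments lie in the Euclidean region and generate pieces of a round cylinder, so they are $\rho$-convex towards $\Omega_n$.

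\begin{assertion}
There is a minimal solution $u_n$ on $\Omega_n$ with the values $\pm\infty$ on $\gamma_\pm\cap\{r<n\}$.
\end{assertion}

\begin{subproof}
We check the conditions of Theorem \ref{DMN}. Let $\Pcal$ be an inscribed polygon. If $a_+(\Pcal)=0$, then $2a_+(\Pcal)<\ell(\Pcal)$ trivially. Otherwise the arc of $\gamma_+$ is a side of $\Pcal$. The other sides then contain a second path $\sigma$ from its lower endpoint $p$ to its upper endpoint $q$. This path does not run along $\gamma_+$, which is the only curve $\gamma_t$ through $p$. By Proposition \ref{strip},
\[\ell(\sigma)>f(q)-f(p)=a_+(\Pcal).\]
Hence $\ell(\Pcal)>2a_+(\Pcal)$. The same argument applies to $\gamma_-$.
\end{subproof}

Let $\psi_n$ be the flux function of $u_n$. The orientation $J\eta$ of Proposition \ref{flux} agrees with ours on $\gamma_+$ and is opposite to ours on $\gamma_-$. Hence $d\psi_n=\rho\,ds=df$ along both arcs. We choose the constant so that $\psi_n=f$ on $\gamma_+\cap\overline\Omega_n$. By \eqref{lip}, a subsequence of $\psi_n$ converges uniformly on compact subsets of $\overline\Omega$ to a function $\psi$. This function satisfies \eqref{lip}, it equals $f$ on $\gamma_+$, and $\psi-f$ is constant on $\gamma_-$. Lemma \ref{ends} gives
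\begin{equation}\label{infinity}
\psi-f\to0\qquad\text{as $r\to\infty$ in }\overline\Omega.
\end{equation}

A divergent path of finite length in $\Gr(u_n)$ has a projection converging to a point of the line $r=n$. Therefore
\begin{equation}\label{far}
d_{\Gr(u_n)}(p_n,u_n(p_n))\to\infty\qquad\text{for every bounded sequence }p_n\in\Omega_n.
\end{equation}
The next step is a version of the divergence line argument of Mazet \cite{Maz04}.

\begin{assertion}
The gradients $Du_n$ are uniformly bounded on compact subsets of $\Omega$.
\end{assertion}

\begin{subproof}
Suppose that, along a subsequence, $p_n\to p\in\Omega$ and $|Du_n(p_n)|\to\infty$. Apply Theorem \ref{compact} to $u_n-u_n(p_n)$ at $(p_n,0)$. By \eqref{far}, we get a complete minimal surface $\Sigma_\infty$ in $\overline\Omega\times\rr$. We have $\nu=0$ at its base point $(p,0)$, so $\nu\equiv0$.

The fields $X_{u_n}$, viewed on the graphs, converge to a Euclidean unit field $X$ normal to $\Sigma_\infty$. The field $JX$ is then tangent to $\Sigma_\infty$. By completeness, its integral curve through the base point is defined on all of $\rr$. Let $\sigma:\rr\to\overline\Omega$ be the projection of this curve. It has Euclidean speed $1$, and $\sigma(0)=p$.

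Each compact piece of the integral curve is a $C^1$ limit of curves in the translated graphs. Integrating \eqref{psi} along the projections of these curves and passing to the limit, we obtain
\begin{equation}\label{saturate}
\psi(\sigma(s_2))-\psi(\sigma(s_1))=\ell\bigl(\sigma|_{[s_1,s_2]}\bigr)\qquad\text{for }s_1<s_2.
\end{equation}
As $\rho$ has a positive lower bound on $\overline\Omega$, it follows that $\psi(\sigma(s))\to\pm\infty$ as $s\to\pm\infty$. The sets $\overline\Omega\cap\{r\le R\}$ are compact, so $r\to\infty$ at both ends of $\sigma$. By \eqref{infinity}, the function $(\psi-f)\circ\sigma$ tends to $0$ as $s\to\pm\infty$.

By \eqref{saturate} and Proposition \ref{strip}(iii), this function is nondecreasing. Hence it vanishes identically, and equality holds in Proposition \ref{strip}(iii) on every piece of $\sigma$. So $\sigma$ traces the whole curve $\gamma_t$ through $p$, and $b=0$ on this curve. Since $|t|<\delta$, this contradicts Proposition \ref{strip}(iv).
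\end{subproof}

Fix $p_0\in\Omega$, and subtract constants so that $u_n(p_0)=0$. By the last assertion and interior elliptic estimates, a subsequence of $u_n$ converges smoothly on compact sets to a minimal solution $u$ on $\Omega$. Its flux function is $\psi$.

\begin{assertion}
The surface $\Gr(u)$ is complete.
\end{assertion}

\begin{subproof}
By Theorem \ref{compact} and \eqref{far}, a subsequence of $(\Gr(u_n),(p_0,0))$ converges to a complete surface $\Sigma_\infty$ in $\overline\Omega\times\rr$. Now $\nu>0$ at the base point, and so $\nu>0$ everywhere. The projection $\Sigma_\infty\to\Pi$ is therefore an open map, and its image lies in the interior $\Omega$ of $\overline\Omega$. Since $u_n\to u$ locally uniformly on $\Omega$, the immersion maps $\Sigma_\infty$ into $\Gr(u)$. This map is a local isometry from a complete surface to a connected one. So it is a covering, and $\Gr(u)$ is complete.
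\end{subproof}

Finally, $d\psi=df=\rho\,ds$ along $\gamma_+$ and along $\gamma_-$, both oriented by increasing $z$. By Proposition \ref{flux}, $u\to+\infty$ on $\gamma_+$ and $u\to-\infty$ on $\gamma_-$.
\end{proof}

\begin{corollary}\label{plane}
The image $M$ of $\Gr(u)$ in $(\rr^3,g)$ is a complete embedded stable minimal plane with bounded second fundamental form, and it is not proper. Its closure is the union of $M$ and the two minimal annuli generated by rotating $\gamma_+$ and $\gamma_-$.
\end{corollary}

\begin{proof}
The surface $M$ is parametrized on $\Omega\simeq\rr^2$ by
\[(r,z)\mapsto\bigl(r\cos u(r,z),\ r\sin u(r,z),\ z\bigr).\]
This immersion is injective, because $r$ and $z$ can be read off from the image point. It is minimal and stable, and it is complete by Theorem \ref{JS}. Theorem \ref{curv} bounds its second fundamental form.

Let $q\in\partial\Omega$. Along a path of $\Omega$ ending at $q$, the function $u$ tends to $\pm\infty$. So the image of this path accumulates on the whole circle generated by $q$. A point of $\overline M$ lying over $\Omega$ belongs to $M$, by the continuity of $u$. This describes $\overline M$ and shows that $M$ is not proper.
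\end{proof}

\section{Calabi-Yau type theorem}\label{sec6}

\subsection{Stable surfaces and laminations}

We recall three results. The first combines the lamination closure theorem of Meeks and Rosenberg \cite{MR06} with the stability of limit leaves \cite{MPR10}. For the local form stated here, see \cite[Remark 2]{MR06} and the proof of \cite[Corollary 1.2]{MP17}.

\begin{theorem}\label{lam}
Let $M$ be a complete embedded minimal surface in a complete three-manifold. Suppose that, for every compact set $K$ of the ambient manifold, the injectivity radius function of $M$ has a positive lower bound on $M\cap K$. Then $\overline M$ is a minimal lamination. If $M$ is not proper, then $\overline M$ has a limit leaf, and the two-sided cover of this leaf is complete and stable.
\end{theorem}

The second is the theorem of Fischer-Colbrie and Schoen \cite{FCS80}, together with its extension known as the Stability Lemma \cite{MPR16}.

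\begin{theorem}\label{stab}
Let $\Sigma$ be a two-sided stable minimal surface immersed in $(\rr^3,g_0)$. Suppose that $\Sigma$ is complete, or that $\Sigma\subset\rr^3\setminus\{0\}$ and every divergent path of finite length in $\Sigma$ converges to $0$. Then $\Sigma$ is flat.
\end{theorem}

The third is the intrinsic one-sided curvature estimate \cite[Corollary 0.8]{CM08}.

\begin{theorem}\label{oneside}
There is $\varepsilon_2>0$ with the following property. Let $\Sigma\subset\{x_3>0\}$ be an embedded minimal disk in $(\rr^3,g_0)$, with $\Bcal_{2s}(x)\subset\Sigma\setminus\partial\Sigma$ and $|x|<\varepsilon_2s$. Then $|A|\le1/s$ on $\Bcal_s(x)$.
\end{theorem}

The next proposition is where smallness in $C^2$ is essential. The annuli of Corollary \ref{plane} show that it is false under the hypotheses of part (ii) of the main theorem.

\begin{proposition}\label{leaves}
There is $\varepsilon_0\in(0,\varepsilon_1]$ such that the following holds whenever $g$ is smooth, $g=g_0$ outside $B$ and $\|g-g_0\|_{C^2}\le\varepsilon_0$. The sectional curvatures of $g$ lie in $[-1,1]$. Moreover, let $L$ be a complete embedded minimal surface whose two-sided cover is stable. Then $L$ is proper and diffeomorphic to $\rr^2$. After a rotation of $\rr^3$, it is, outside a compact set, a graph $x_3=v(x')$ over the exterior of a disk, with $v=O(\log|x'|)$.
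\end{proposition}

\begin{proof}
The curvature bound is clear. We claim that, for small $\varepsilon_0$, every complete two-sided stable minimal immersion satisfies
\begin{equation}\label{decay}
(1+|x|)\,|A|(x)\le\tfrac1{10}.
\end{equation}
Otherwise there are metrics $g_n\to g_0$ in $C^2$, Euclidean outside $B$, and such immersions $\Sigma_n$ which violate \eqref{decay} at points $x_n$. By Theorem \ref{curv}, $|A|\le C$ on $\Sigma_n$. Applying the same theorem to intrinsic balls that avoid $B$, we also get $|A|\le C/(|x|-1)$ for $|x|>1$.

Suppose first that a subsequence of $x_n$ is bounded. The metrics are bounded in $C^2$, so Schauder estimates give uniform $C^{2,1/2}$ bounds for the local graphs of $\Sigma_n$. A subsequence of $(\Sigma_n,x_n)$ thus converges in $C^2$ to a complete non-flat minimal immersion in $(\rr^3,g_0)$. The Ricci curvature of $g_n$ tends to $0$ uniformly, so the limit is stable. This contradicts Theorem \ref{stab}.

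Suppose now that $|x_n|\to\infty$, and rescale by $1/|x_n|$. On each compact subset of $\rr^3\setminus\{0\}$ the metrics are eventually Euclidean, and the curvature of the rescaled surfaces is bounded. A subsequence converges to a non-flat two-sided stable minimal immersion in $\rr^3\setminus\{0\}$, all of whose divergent paths of finite length converge to $0$. This again contradicts Theorem \ref{stab}, and \eqref{decay} is proved.

The estimate \eqref{decay} passes from the two-sided cover to $L$. With Lemma \ref{convex}, it gives
\[\Hess_L|x|^2\ge\bigl(1-3|x|\,|A|\bigr)\,g\ge\tfrac12g.\]
So $|x|^2$ grows at least quadratically along the geodesics issuing from a fixed point of $L$. Since $L$ is complete, this function is proper on $L$, and it has exactly one critical point, a nondegenerate minimum. Therefore $L$ is proper and diffeomorphic to $\rr^2$.

The end of $L$ is a complete stable minimal annulus with compact boundary in Euclidean space. It has finite total curvature by \cite{FC85}. Being embedded, it is a graph asymptotic to a plane or to a half-catenoid \cite{Sch83b}.
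\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There are constants $\varepsilon_0,\Lambda>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] Let $g$ be a smooth metric on $\rr^3$ with $g=g_0$ outside $B$ and $\|g-g_0\|_{C^2}\le\varepsilon_0$. Then every complete embedded minimal surface of finite topology in $(\rr^3,g)$ is proper.
\item[\rm(ii)] For all $\alpha\in(0,1)$ and $\varepsilon>0$ there is a smooth conformally flat metric $g$ with $g=g_0$ outside $B$,
\[\|g-g_0\|_{C^{1,\alpha}}\le\varepsilon,\qquad \|g-g_0\|_{C^2}\le\Lambda,\]
such that $(\rr^3,g)$ contains no closed minimal surface, but contains a complete embedded stable minimal plane which has bounded second fundamental form and is not proper.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (ii). Take $\varphi$ as in \eqref{phi} and put $g=e^{2\varphi(5x)}g_0$. This metric is Euclidean outside $B$, and it is homothetic to the metric of Section \ref{sec4}. By Proposition \ref{strip}(i) and interpolation,
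\[\|g-g_0\|_{C^2}\le\Lambda,\qquad\|g-g_0\|_{C^{1,\alpha}}\le C\delta^{1-\alpha},\]
with constants independent of $\delta$. For small $\delta$, (ii) follows from Proposition \ref{strip}(ii) and Corollary \ref{plane}.

We turn to (i), with $\varepsilon_0$ given by Proposition \ref{leaves}. Suppose that $M$ is a complete embedded minimal surface of finite topology which is not proper. It is the union of a compact piece $M_0$ and finitely many ends, each diffeomorphic to $\mathbb S^1\times[0,\infty)$. By the Gauss equation, its Gauss curvature is at most $1$.

\begin{assertion}
The injectivity radius function of $M$ has a positive lower bound on each bounded subset of $\rr^3$.
\end{assertion}

\begin{subproof}
Suppose that it tends to $0$ at points $p_j$ which are bounded in $\rr^3$. These points diverge in $M$, and we may assume that they lie in one end $E$. By Klingenberg's lemma, for large $j$ there is a simple geodesic loop $\Gamma_j\subset E$ based at $p_j$, and $\Length(\Gamma_j)\to0$.

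If $\Gamma_j$ bounds a disk in $E$, the Gauss-Bonnet formula shows that this disk has area at least $\pi$. For large $j$ this contradicts Lemma \ref{convex}(ii). So $\Gamma_j$ and $\partial E$ bound a compact annulus. These annuli exhaust $E$, and their areas are bounded by Lemma \ref{convex}(ii). Hence $E$ has finite area.

But $E$ contains infinitely many disjoint intrinsic balls of radius $1$. Their areas have a positive lower bound, by the isoperimetric inequality of \cite{HS74}. This is a contradiction.
\end{subproof}

By Theorem \ref{lam}, $\overline M$ is a lamination with a limit leaf $L$ to which Proposition \ref{leaves} applies. As $L$ is proper, $L\ne M$, and so $L\cap M=\emptyset$. Rotate $\rr^3$ as in that proposition. For some $C_0$, the plane $L$ lies in $\{|x_3|\le C_0\log(2+|x'|)\}$, and it separates the two components of the complement of this set. Since $M$ is connected, we may assume after a reflection that
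\begin{equation}\label{above}
x_3\ge-C_0\log(2+|x'|)\qquad\text{on }M.
\end{equation}

The leaf $L$ is simply connected and lies in $\overline M$. So there are compact disks $D_k\subset M$ which are normal graphs over an exhaustion of $L$ by disks, and which converge smoothly to $L$. Since $M_0$ is compact and disjoint from $L$, we can take them disjoint from $M_0$. After passing to a subsequence, they all lie in one end $E$. In particular
\begin{equation}\label{LinE}
L\subset\overline E.
\end{equation}

\begin{assertion}\label{disks}
There is $R_1$ such that, for $x\in E$ with $|x|\ge R_1$ and $s=|x|/100$, the ball $\Bcal_{2s}(x)$ lies in the interior of a compact disk $\Sigma\subset E\cap B(x,3s)$.
\end{assertion}

\begin{subproof}
For $R>0$ and a unit vector $e$, define
\[K(R,e)=\{\lambda e+y:\ \lambda\ge0,\ |y|\le R+0.03\lambda\}.\]
This closed convex set contains $\overline{B(0,R)}$. It also contains $\overline{B(x,3s)}$ when $e=x/|x|$.

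Choose a compact connected smooth domain $G\subset\Bcal_{3s}(x)$ whose interior contains the closure of $\Bcal_{2s}(x)$. If $|x|$ is large, then $B(x,3s)$ is disjoint from $\overline{B(0,10)}$ and from $\partial E$. Hence $G\subset E\cap B(x,3s)$.

Suppose that, for a sequence $x_j\in E$ with $|x_j|\to\infty$, some boundary curve $\Gamma_j$ of the corresponding domain is homotopically nontrivial in $E$. We may assume that $e_j=x_j/|x_j|$ converges to some $e$. Fix $R\ge1$ with $\partial E\subset B(0,R)$. The annuli between $\partial E$ and $\Gamma_j$ exhaust $E$, and they lie in $K(R,e_j)$ by Lemma \ref{convex}(iii). So $E\subset K(R,e)$, and then $L\subset K(R,e)$ by \eqref{LinE}. This is impossible, because $L$ contains sequences that diverge in every horizontal direction.

Thus, for large $|x|$, every boundary curve of $G$ bounds a disk in $E$. One of these disks, say $\Sigma$, contains $G$; otherwise their union with $G$ would be a closed surface. By Lemma \ref{convex}(iii), $\Sigma\subset K(1,e)$ with $e=x/|x|$.

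A point $\lambda e+y$ of $K(1,e)$ with norm $10$ has $\lambda<11.4$ and $|y|<1.4$. Its distance to $10e$ is therefore less than $3$. On the other hand, the points of $\overline B$ are at distance at least $9$ from $10e$. If $\Sigma$ met $\overline B$, the function $|\cdot-10e|^2$ would have an interior maximum on $\Sigma\cap\overline{B(0,10)}$, contrary to Lemma \ref{convex}(i). So $\Sigma$ lies in the Euclidean region. It is then contained in the convex hull of its boundary, and hence in $B(x,3s)$.
\end{subproof}

Fix $\kappa>0$ with $200\kappa<\varepsilon_2$ and $400\kappa\le1/4$.

\begin{assertion}\label{slope}
There is $R_2$ such that $|\nabla^Mx_3|\le1/2$ at every point $x\in E$ with $|x'|\ge R_2$ and $x_3\le\kappa|x'|$.
\end{assertion}

\begin{subproof}
Put $R=|x'|$. For large $R$, \eqref{above} gives $|x_3|\le\kappa R$, so that $R\le|x|\le2R$. Let $s$ and $\Sigma$ be as in Assertion \ref{disks}. By \eqref{above} again, the function $h=x_3+\kappa R$ is positive on $\Sigma$ when $R$ is large. Also
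\[h(x)\le2\kappa R\le200\kappa s.\]
After a translation, Theorem \ref{oneside} gives $|A|\le1/s$ on $\Bcal_s(x)$. Hence $|\Hess_Mh|\le1/s$ there.

Let $m=|\nabla^Mh(x)|\le1$. Follow the geodesic starting at $x$ in the direction $-\nabla^Mh(x)$ for a length $ms$. At its endpoint,
\[0<h\le h(x)-\tfrac12m^2s.\]
So $m^2\le400\kappa\le1/4$.
\end{subproof}

Increase $R_2$ so that $\partial E\cup\overline B\subset\{|x'|<R_2\}$, and so that the part of $L$ over $\{|x'|\ge R_2-1\}$ is the graph of $v$, with $v<\kappa|x'|/2$. For large $k$, the disk $D_k$ contains a compact disk $D_k'$ whose boundary is a graph over the circle $|x'|=R_2$. Beyond this curve, $D_k$ continues as the graph of a function $v_k$ close to $v$.

Let $T_k$ be the supremum of the numbers $T$ for which this graph can be continued in $E$ over $\{R_2\le|x'|\le T\}$, with $v_k<\kappa|x'|$. Since $D_k\to L$, we have $T_k\to\infty$. By Assertion \ref{slope}, $|Dv_k|\le1$.

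If some $T_k$ were infinite, the union of $D_k'$ and the graph of $v_k$ would be a properly embedded surface without boundary contained in $M$. It would be equal to $M$, which is not proper. So every $T_k$ is finite. By the gradient bound and the completeness of $M$, the graph extends in $E$ to the circle $|x'|=T_k$. It is transverse to the vertical direction along this circle, by Assertion \ref{slope}. It could be continued further if $v_k<\kappa T_k$ on the whole circle. Therefore
\[\max_{|x'|=T_k}v_k=\kappa T_k.\]

The functions $x'\mapsto v_k(T_kx')/T_k$ have gradient at most $1$ on $\{R_2/T_k\le|x'|\le1\}$, and they solve the Euclidean minimal surface equation. A subsequence converges to a function $v_\infty$, which is continuous on the closed punctured unit disk and solves the equation in its interior. By \eqref{above} and the definition of $T_k$,
\[0\le v_\infty\le\kappa|x'|,\qquad\max_{|x'|=1}v_\infty=\kappa.\]
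The singularity at the origin is removable \cite{Ber51}, and the extended solution attains its minimum $0$ there. By the strong maximum principle, $v_\infty\equiv0$. This contradiction proves (i).
\end{proof}

The bound on the support in (i) cannot be dropped, even if higher derivatives are small.

\begin{corollary}\label{cor-Ck}
For every integer $k\ge0$ and every $\varepsilon>0$, there is a smooth metric $g$ on $\rr^3$, Euclidean outside a compact set, with $\|g-g_0\|_{C^k(\rr^3)}\le\varepsilon$, such that $(\rr^3,g)$ contains no closed minimal surface and contains a non-proper complete embedded stable minimal plane.
\end{corollary}

\begin{proof}
Take $\varphi$ as in \eqref{phi}, with $\delta$ so small that Corollary \ref{plane} applies and $|e^{2\varphi}-1|$ is much smaller than $\varepsilon$. The metrics $e^{2\varphi(x/\lambda)}g_0$, $\lambda>0$, are homothetic to each other. Their derivatives of order $j\ge1$ are $O(\lambda^{-j})$, so it suffices to take $\lambda$ large.
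\end{proof}

\end{document}
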